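\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Optimal coherence time requirements for quantum error correction with sequential readout}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the coherence time $T_2$ needed to protect a logical qubit from resting errors when qubits are read out or initialized one at a time, each in a time $\tau$, and gates are accurate and much faster. Rolander, Kinos and Walther estimated for rare earth systems that $T_2$ must grow in proportion to the number of qubits. For a surface code with logical error $\epsilon$ this means growth as $\log^2(1/\epsilon)$, and codes of linear distance give $\log(1/\epsilon)$. We prove that the optimal long-run logical error of a strictly sequential machine, over all codes and decoders, is $2^{-(1+o(1))(T_2/2\tau)^2}$, so that the requirement is only $T_2\sim2\tau\sqrt{\log_2(1/\epsilon)}$. If gates may continue during a readout, the requirement stops growing altogether: there is a sharp threshold at $T_2=4\tau/\ln2\approx5.77\tau$. Both laws extend, with exact constants, to noisy readout and initialization. They are attained by a repetition code that is deliberately kept almost completely mixed, with a qubit number and gate speed polylogarithmic in $1/\epsilon$. We also show how to combine this scheme with fault tolerant circuits when gates are faulty. The constructions are asymptotic, while the lower bounds hold for devices of any size.
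\end{abstract}

\maketitle

\section{Introduction}

Rare earth (RE) ions in crystals offer densely connected qubits whose ground state populations are extremely stable, so a resting qubit essentially only dephases. Crosstalk, however, forces their operations to be performed one after another. This is an obstacle for quantum error correction (QEC), which in general needs parallelism when resting qubits are noisy \cite{AB96,Steane98}.

Rolander, Kinos and Walther \cite{RKW} asked whether a long ground state coherence time can take the place of parallelism. In simulations of three distance three codes, they found resting errors to be negligible once this time is about 100 times the optical coherence time. They called this pseudo-parallelism, and estimated that the required time grows linearly with the number of qubits. Their slowest operation is readout, which lasts ten times longer than a two qubit gate.

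Later work has refined this picture. With resting error $\eta$ per time step, the single emitter scheme of Wan \emph{et al.}\ has a logical error exponentially small in $\eta^{-1/2}$ \cite{Wan}, and a growing array of emitters improves this to $\eta^{-1}$ \cite{Kim}. Syndromes of suitable distance $d$ codes can be extracted with $O(d\log d)$ measurements \cite{DRS,AM}, and the timing of measurements has been optimized for surface codes \cite{HBA}. In all schemes that we know of, the error exponent is at most linear in the number of sequential readouts that fit into one coherence time.

Limitations have been derived from the need to remove entropy. Without fresh qubits, a dephasing register stores a qubit for at most polynomial time \cite{BGH}. For depolarizing noise and a limited supply of fresh qubits, Baumann, Stein and Linnhoff-Popien bound the memory of a quantum reservoir by first bounding its purity and then applying reverse hypercontractivity \cite{BSL}. One of our lower bounds has the same two-step structure. Czartowski and Binder study the syndrome entropy of subspace codes \cite{CB}. Tanabe finds the minimal dissipation per bit of large classical memories \cite{Tanabe}, extending results on the cost of maintaining a given distribution \cite{HZE}, and shows that dilute encodings are cheapest. What remains open is how the cost of keeping one logical qubit depends on the accuracy demanded.

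This leads to three questions:
\begin{itemize}
\item Can one fixed readout rate support arbitrarily low logical errors?
\item How must $T_2$ grow with the accuracy when no two operations may overlap?
\item What remains of the answers when the gates are also faulty?
\end{itemize}

\section{Model and Codes}\label{sec:model}

We consider $N$ qubits which dephase independently at all times. Each suffers $Z$ errors, called flips, at the Poisson rate $1/(2T_2)$, so its coherence decays with time constant $T_2$. In the convention of Ref.~\cite{RKW}, $T_2=4T_{2,\mathrm{spin}}$. As there, amplitude damping is neglected and connectivity is unrestricted.

A \emph{gate} is an instantaneous unitary on at most three qubits followed by a wait $t_g$. Gates are applied one at a time, and have no errors of their own until Sec.~\ref{sec:faulty}. A \emph{reset} is a wait $\tau$ followed by either a readout or an initialization of one qubit. A readout measures $Z$ and declares the wrong result with probability $p<1/2$. An initialization prepares $\ket1$ instead of $\ket0$ with probability $p$. A readout followed by a conditional $X$ thus acts as an initialization. We regard $p$ as fixed and write
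\begin{equation}
t=\tau/T_2,\qquad \kappa=\ln2-h(p),
\end{equation}
where $h$ is the binary entropy in nats.

In the \emph{strict} mode nothing else happens during a reset, as in Ref.~\cite{RKW}. In the \emph{overlapped} mode gates on other qubits may continue, but there is still only one reset at a time. The timetable is fixed, and a noiseless classical controller chooses the operations using earlier results and random bits.

A protocol encodes a qubit, stores it for a time $T$ using $m$ resets, and decodes it. The initial encoding and final decoding are ideal. Following Ref.~\cite{RKW}, the logical error $\epsilon_L$ is the infidelity averaged over the six Pauli eigenstates. Our lower bounds cover all such protocols. They also allow gates of any size, $t_g=0$, and any unital gate noise, including depolarizing noise. Table~\ref{tab:scaling} summarizes the outcome.

\begin{table}[b]
\caption{\label{tab:scaling}Ratio $T_2/\tau$ needed for a logical error $\epsilon$ per reset, with $p=0$ and fast, accurate gates. The first two rows are the usual scaling estimates for reading one check at a time. The last two are optimal as $\epsilon\to0$.}
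\begin{ruledtabular}
\begin{tabular}{ll}
Scheme & $T_2/\tau$\\ \hline
Surface code, rule of Ref.~\cite{RKW} & $\propto\log^2(1/\epsilon)$\\
Code of linear distance & $\propto\log(1/\epsilon)$\\
Strict mode (Theorem~\ref{thm:strict}) & $2\sqrt{\log_2(1/\epsilon)}$\\
Overlapped mode (Theorem~\ref{thm:threshold}) & $4/\ln2$
\end{tabular}
\end{ruledtabular}
\end{table}

Our protocols use the repetition code $\ket{\psi_L}=\alpha\ket{+}^{\otimes n}+\beta\ket{-}^{\otimes n}$. The data qubits are in the state $Z^e\ket{\psi_L}$ for an error pattern $e\in\{0,1\}^n$, which is correctable when
\begin{equation}
M(e)=n-2|e|>0 .
\end{equation}
Ordinary QEC returns $e$ to zero. This is expensive, because dephasing produces entropy quickly in a pure state. We instead treat $e$ as a gauge degree of freedom \cite{KLP}. In each round it is replaced by a random pattern $b$ with just under $n/2$ errors, drawn with probability proportional to a weight $F(b)$.

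The old pattern is compressed into a stack of ancillas, and the new one is decompressed from the same stack. The stack is held in the $Z$ basis, where dephasing is harmless. Only its net growth has to be removed by resets. This is bits-back coding with asymmetric numeral systems \cite{Duda,TBB}, run as a reversible circuit.

A round consists of a gate phase followed by a rest of duration $t_rT_2$. During the rest $b$ changes to $b\oplus z$, where the bits of $z$ are independent and equal one with probability $(1-e^{-t_r})/2$. For an integer $f\geq1$ we define
\begin{align}
J&=\E\ln\frac{F(b)}{F(b\oplus z)},\\
\pi&=\Pr[M(b)\le0\ \text{or}\ M(b\oplus z)\le4f].
\end{align}
These are the entropy cost and the risk of a round.

\begin{proposition}\label{prop:protocol}
Let $w$ be a large integer, and let $\poly$ denote quantities bounded by a fixed power of $w$. Suppose that $F>0$ depends only on $|e|$, that the positive integers $n,f,\ell$ and the number $\ln(\max F/\min F)$ are $\poly$, and that
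\begin{equation}\label{eq:budget}
J\le\kappa/\ell-1/\poly .
\end{equation}
Then there is a protocol with $\poly$ qubits, $\poly$ gates per round and one reset every $\ell$ rounds. If $t_g/T_2$ is below a suitable inverse polynomial, its logical error is at most $2\pi+2e^{-f}$ times the number of rounds.
\end{proposition}

The circuit and the proof are given in Appendix~\ref{app:protocol}. To estimate $\pi$, note that for given $b$, $M(b\oplus z)$ is a sum of independent signs with mean $e^{-t_r}M(b)$ and variance at most $2nt_r$. By Bernstein's inequality, it falls at least $y$ below this mean with probability at most
\begin{equation}\label{eq:bernstein}
\exp\left(-\frac{y^2}{4nt_r+4y/3}\right).
\end{equation}

\section{Thresholds}\label{sec:threshold}

This section answers the first question. In the overlapped mode there is a threshold in $T_2/\tau$ that is independent of the code size.

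\begin{theorem}\label{thm:threshold}
(a) In either mode, every protocol with $\epsilon_L\le1/12$ obeys
\begin{equation}\label{eq:thrbound}
2\sqrt{(1-12\epsilon_L)\frac{T}{T_2}}\le\sqrt{m\kappa+N\ln2}+\sqrt{24\epsilon_L}.
\end{equation}
(b) Fix $T_2>4\tau/\kappa$. There is a constant $c$ such that, for every large $w$ and $t_g\le w^{-c}\tau$, an overlapped protocol on $N\le w^c$ qubits has $\epsilon_L\le me^{-w/2}$ for all $m\ge1$.
\end{theorem}

Since $m\le T/\tau$, part (a) limits the storage time to $O(N)$ whenever $T_2<4(1-12\epsilon_L)\tau/\kappa$. Above $4\tau/\kappa$, part (b) gives a storage time exponential in a power of $N$. The threshold for accurate storage is therefore exactly $4\tau/\kappa$. For $\tau=100\,\mu$s and $p=0$ it equals $0.58$~ms. The gates must still become faster as the error decreases, so there is no conflict with Ref.~\cite{AB96}.

Part (a) is proved in Appendix~\ref{app:thr}. For part (b), the idea is that $\mu=M/\sqrt n$ diffuses and must be kept positive. We let $\sqrt F$ be a smoothed version of $\mu_+=\max(\mu,0)$, the extremal function for a half space in the Gaussian Faber--Krahn inequality \cite{Ehrhard}.

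\begin{proof}[Proof of (b)]
Take $\ell=w^6$, $t_r=t/\ell$, $n=w^8$ and $f=w$. A reset then fits into $\ell$ rounds. Let $F=g(\mu)^2$, where
\begin{equation}
g(\mu)=\begin{cases}
w^{-2}\exp(w^2\mu_+-w),&\mu\le1/w,\\
w^{-2}+\mu-1/w,&\mu\ge1/w.
\end{cases}
\end{equation}
As functions of $\mu_+$, $g$ and $\ln g$ have Lipschitz constants $1$ and $w^2$.

Let $\E_0$ denote the average with $b$ uniform, and let primes denote values at $b\oplus z$. From $g\ge(\mu-1/w)_+$ and $\E_0\mu_+^2=1/2$, the triangle inequality gives
\begin{equation}
\E_0g^2\ge(2^{-1/2}-1/w)^2 .
\end{equation}
The difference $\mu-\mu'$ is a sum of independent symmetric terms, and
\begin{align}
\E_0(\mu-\mu')^2&\le2t_r,\\
\E_0(\mu-\mu')^4&\le12t_r^2+8t_r/n=O(t_r^2).
\end{align}
The squared changes of the positive and negative parts of $\mu$ have equal means, and their sum is at most $(\mu-\mu')^2$. Hence $\E_0(\mu_+-\mu'_+)^2\le t_r$.

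With $y=|\ln(g/g')|$ we have
\begin{equation}
(g^2-g'^2)\ln\frac g{g'}=(g-g')^2\,y\coth\frac y2,
\end{equation}
and $y\coth(y/2)\le2+y$. The pair $(\mu,\mu')$ is exchangeable under $\E_0$, so
\begin{align}
J&=\frac{\E_0[(g^2-g'^2)\ln(g/g')]}{\E_0g^2}\nonumber\\
&\le\frac{2t_r+w^2\E_0|\mu-\mu'|^3}{\E_0g^2}
\le\frac{4t}{\ell}\,[1+O(1/w)].
\end{align}
Since $4t<\kappa$, condition \eqref{eq:budget} holds for large $w$.

Under the weight $F$, the event $\mu\le1/(2w)$ has probability at most $g(1/(2w))^2/\E_0g^2=O(e^{-w})$. Outside this event $M(b)>w^3/2$, and Eq.~\eqref{eq:bernstein} bounds the probability of $M(b\oplus z)\le4w$ by $e^{-\Omega(w^3)}$. Proposition~\ref{prop:protocol} gives an error $O(w^6e^{-w})\le e^{-w/2}$ per reset.
\end{proof}

\section{Pseudo-Parallelism}\label{sec:strict}

We now turn to the strictly sequential schedule of Ref.~\cite{RKW}, in which the data are left unattended throughout each reset. There is then no threshold, but the error exponent is quadratic in $T_2/\tau$.

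\begin{theorem}\label{thm:strict}
(a) Let $t\le1/3$ and $B=\kappa+(N+1)\ln2/m$. Every strict protocol obeys
\begin{equation}\label{eq:strictlower}
\ln\frac1{6\epsilon_L}\le\frac1t\left(1+\sqrt{\frac{B}{2(1-e^{-2t})}}\right)^2 .
\end{equation}
(b) There is a constant $c$ such that, for all small $t$ and $t_g\le t^c\tau$, a strict protocol on $N\le t^{-c}$ qubits has
\begin{equation}\label{eq:strictupper}
\epsilon_L\le m\exp\left\{-\left[1-O\!\left(\sqrt t\ln\tfrac1t\right)\right]\frac{\kappa}{4t^2}\right\}
\end{equation}
for all $m\ge1$.
\end{theorem}

The right side of Eq.~\eqref{eq:strictlower} is $[1+O(\sqrt t)]B/(4t^2)$. The term in $B$ proportional to $N/m$ accounts for the initial stock of clean qubits. It vanishes for long runs, since by Eq.~\eqref{eq:thrbound} accurate storage for $T\gg NT_2$ requires $m\gg N$. For $m\gg N$ and $\ln m=o(t^{-2})$ the two bounds match, and the optimal error is
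\begin{equation}\label{eq:law}
\epsilon_L=\exp\left[-(1+o(1))\,\kappa\left(\frac{T_2}{2\tau}\right)^2\right].
\end{equation}

A rough argument explains this form. Holding $\mu$ near a value $a$ costs an entropy $a^2t$ per reset, so we can afford $a^2=\kappa/t$. During one reset $\mu$ spreads with variance $2t$, and so reaches zero with probability about $e^{-a^2/4t}$. Appendix~\ref{app:strict} proves part (a), which shows that no other quantum code does better. To attain the exponent, we must cut off the lower tail of $\mu$ at negligible cost.

\begin{proof}[Proof of (b)]
Take $w=\lceil1/t\rceil$, $\ell=1$, $t_r=t$, $f=\lceil t^{-2}\rceil$ and
\begin{equation}
\delta=\sqrt t\ln\tfrac1t,\quad x=t^2,\quad n=\lfloor(1-\delta)\kappa/t^5\rfloor .
\end{equation}
Call $e$ safe if $M(e)\ge(1-\delta)xn$, and let
\begin{equation}\label{eq:wall}
F(e)=(1+x)^{n-|e|}(1-x)^{|e|}\exp(n\mathbf 1[e\text{ safe}]).
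\end{equation}
Without the last factor, $F$ defines a product distribution $P_0$ in which $M(b)$ has mean $xn$ and $M(b\oplus z)$ has mean $e^{-t}xn$. By Hoeffding's inequality, each of $b$ and $b\oplus z$ is then unsafe with probability at most
\begin{equation}
\beta=e^{-(\delta-t)^2x^2n/2}=e^{-\Omega(\ln^2(1/t))},
\end{equation}
which is smaller than every power of $t$.

The distribution defined by $F$ is at most $P_0/(1-\beta)$ pointwise. Under it, $\E M(b)=xn+O(n\beta)$, the pattern $b\oplus z$ is unsafe with probability at most $2\beta$, and $b$ is unsafe with probability at most $2e^{-n}$. As $\ln P_0(e)=M(e)\operatorname{artanh}x+\mathrm{const}$,
\begin{align}
J&\le(1-e^{-t})\operatorname{artanh}(x)\,\E M(b)+2n\beta\nonumber\\
&\le tx^2n(1+x^2)+O(n\beta)\le(1-\delta/2)\kappa .
\end{align}
Thus condition \eqref{eq:budget} holds.

For safe $b$ we apply Eq.~\eqref{eq:bernstein} with
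\begin{equation}
y=e^{-t}(1-\delta)xn-4f=[1-O(\delta)]\kappa/t^3 .
\end{equation}
The denominator there is at most $[1+O(t)]4\kappa/t^4$, so
\begin{equation}
\pi\le2e^{-n}+e^{-[1-O(\delta)]\kappa/4t^2}.
\end{equation}
Both $e^{-n}$ and $e^{-f}$ are negligible in comparison with the last term. Proposition~\ref{prop:protocol} gives Eq.~\eqref{eq:strictupper}.
\end{proof}

This protocol uses of order $(T_2/\tau)^5$ data qubits, and of order $(T_2/\tau)^4$ of them flip during every readout. Resting errors therefore need not be rare in order to be harmless. What limits the machine is the entropy they produce.

\section{Circuits with Faulty Gates}\label{sec:faulty}

In this section each gate also suffers an arbitrary fault on its qubits, independently with probability $p_g$. The protocols above do not correct such faults. They can, however, supply the qubits of a fault tolerant circuit, such as those in Ref.~\cite{RKW}.

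\begin{theorem}\label{thm:faulty}
Fix $k$. There is a constant $c$ such that, for small $t$, a strict machine with $t^{-c}$ qubits can simulate any sequential $k$ qubit circuit of preparations, one and two qubit gates, readouts and feedforward, with at most $t^{-c}$ resets per operation. The locations of the simulated circuit, including the waits, fail independently with probability at most
\begin{equation}\label{eq:peff}
p_{\rm eff}=t^{-c}\Big(p_g+\frac{t_g}{T_2}\Big)+\exp\Big[-\frac{(1-o(1))\kappa}{4(k+1)t^2}\Big].
\end{equation}
\end{theorem}

\begin{proof}
Give each simulated qubit an active and a spare block of physical qubits. The active block runs Proposition~\ref{prop:protocol} with $\ell=k+1$, $t_r=t$ and the weight \eqref{eq:wall}, with $\kappa/(k+1)$ in place of $\kappa$ in the choice of $n$. Staggering the resets of the $k$ active blocks leaves one slot in every $k+1$ free.

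The free slots are used to reset all qubits of the spare blocks. We then obtain reliable blank qubits by recursive majority voting, a form of algorithmic cooling \cite{SV}. The reversible gate $(a_1,a_2,a_3)\mapsto(a_1\oplus a_3,a_2\oplus a_3,\operatorname{maj}(a_1,a_2,a_3))$ turns three independent bits with error $p$ into one with error $3p^2-2p^3$. After $j$ levels, $3^j$ resets yield a blank with error $e^{-\Omega(2^j)}$. We take $2^j=\Theta(t^{-3})$, which has polynomial cost.

A step of the simulation lasts long enough to prepare all spare blocks. At its end, each active block is corrected as in stage 1 of Appendix~\ref{app:protocol} and unitarily decoded to one qubit. The desired gate is applied, each qubit is encoded into its spare block, and the blocks exchange roles. For a preparation, a blank is encoded instead. For a readout, the decoded qubit is copied in the $Z$ basis onto $\Theta(t^{-3})$ blanks. These are read in free slots of the next step, and the majority is declared.

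Call a simulated qubit faulty in a step if one of its blanks is wrong, one of its gates fails, its block suffers a flip outside the reset slots, its readout vote is wrong, or one of the failure events of Appendix~\ref{app:protocol} occurs. The last events are evaluated for a run from correct blanks with perfect gates and $t_g=0$. The desired gate counts as a separate location. Different locations then depend on disjoint sets of independent random variables. A location without a fault acts ideally, and a faulty one affects only its own qubits and result. The union bound and the estimates of Sec.~\ref{sec:strict} give Eq.~\eqref{eq:peff}.
\end{proof}

A fixed QEC circuit that tolerates $s$ faults thus has logical error $O(p_{\rm eff}^{s+1})$. As $p_g\to0$, the resting errors accumulated during resets fall below $p_g$ already at
\begin{equation}
T_2=(2+o(1))\,\tau\sqrt{(k+1)\ln(1/p_g)/\kappa}.
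\end{equation}
The criterion of Ref.~\cite{RKW}, that a resting error be less likely than a gate error, instead requires $T_2\propto1/p_g$. The price is a factor polylogarithmic in $1/p_g$ in the effective gate error. The gates must also satisfy $t_g/T_2\lesssim p_g$ if their duration is to be negligible in Eq.~\eqref{eq:peff}.

\section{Conclusions}

We have found the coherence time needed to compensate for sequential readout of dephasing qubits. It is not proportional to the number of qubits or to the code distance. In a strictly sequential machine the optimal logical error is given by Eq.~\eqref{eq:law}, whose exponent is quadratic in $T_2/\tau$. When gates can overlap a readout, any $T_2>4\tau/\kappa$ suffices for arbitrarily accurate storage, and no $T_2<4\tau/\kappa$ does.

The lower bounds are explicit and apply to small devices, but the protocols that match them are asymptotic. They rely on stable populations, many qubits, and gates that are accurate and polynomially faster than resets. They do not improve the simulated distance three pseudothresholds of Ref.~\cite{RKW}, and unlike the schemes of Refs.~\cite{Wan,Kim} they do not tolerate a fixed gate error as they grow. The optimal constants at fixed gate error and fixed $t_g/\tau$ remain open.

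\appendix

\section{Background \& Lower Bounds}

Here time is measured in units of $T_2$. Dephasing of the register $Q$ is the semigroup $\cP_s=e^{s\cL}$ with
\begin{equation}
\cL\rho=\tfrac12\sum_i(Z_i\rho Z_i-\rho).
\end{equation}
Let $\Delta_i\rho=(\rho+Z_i\rho Z_i)/2$ and $\Delta=\prod_i\Delta_i$. All these maps are self-adjoint, and act trivially on any reference system. We write $S$ for entropy, $D$ for relative entropy and $\|\cdot\|_2$ for the Hilbert--Schmidt norm, and define
\begin{align}
C(\rho)&=D(\rho\|\Delta\rho)=S(\Delta\rho)-S(\rho),\\
\cE(\rho)&=\sum_i\|[Z_i,\sqrt\rho]\|_2^2 .
\end{align}
For $\rho>0$, dephasing raises the entropy at the rate $I=\sum_iI_i$, where $I_i(\rho)=\frac12\Tr(\rho-Z_i\rho Z_i)\ln\rho$.

Let $r_1,r_2,r_3$ be the diagonal entries of the Bloch matrix of a protocol's logical channel. Then $\epsilon_L=\sum_k(1-r_k)/6$, and the entanglement infidelity is $3\epsilon_L/2$.

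\subsection{Entropy Balance}

Let $\bar S$ be the entropy of the quantum state conditioned on the controller's record, averaged over records. Unital channels and new random bits do not decrease $\bar S$. An initialization decreases it by at most $\kappa$, because discarding a qubit removes at most $\ln2$ and the new qubit adds $h(p)$. A readout first dephases a qubit, which is unital. Conditioning on the declared result then decreases $\bar S$ by the mutual information between the true and declared results, again at most $\kappa$. If the state has $N'$ qubits, then $0\le\bar S\le N'\ln2$. The total entropy produced by dephasing is therefore at most
\begin{equation}\label{eq:balance}
m\kappa+N'\ln2 .
\end{equation}

The next lemma contains a complete modified logarithmic Sobolev inequality \cite{GJL} and a standard comparison of Dirichlet forms \cite{KT}. We include the proof because the constants matter.

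\begin{lemma}\label{lem:production}
For $\rho>0$ we have $I(\rho)\ge2C(\rho)$ and $I(\rho)\ge\cE(\rho)$. For every state,
\begin{align}
S(\cP_s\rho)-S(\rho)&\ge(1-e^{-2s})C(\rho),\label{eq:prodC}\\
S(\cP_s\rho)-S(\rho)&\ge\int_0^s\cE(\cP_v\rho)\,dv.\label{eq:prodE}
\end{align}
\end{lemma}

\begin{proof}
Fix $i$ and put $\rho_0=\Delta_i\rho$, $\rho_1=\rho-\rho_0$. The function $\phi(x)=S(\rho_0)-S(\rho_0+x\rho_1)$ is even, and
\begin{equation}
\phi''(x)=\int_0^\infty\Tr[B_y^2(1+xB_y)^{-2}]\,dy,
\end{equation}
where $B_y=(\rho_0+y)^{-1/2}\rho_1(\rho_0+y)^{-1/2}$ has norm less than one. Only even powers of $B_y$ survive in the expansion, so $\phi(x)=\sum_{j\ge1}c_jx^{2j}$ with $c_j\ge0$. Hence
\begin{equation}
I_i=\phi'(1)\ge2\phi(1)=2D(\rho\|\Delta_i\rho).
\end{equation}
With $\Delta_{<i}=\prod_{j<i}\Delta_j$, telescoping and data processing give
\begin{equation}
C(\rho)=\sum_iD(\Delta_{<i}\rho\|\Delta_{<i}\Delta_i\rho)\le\sum_iD(\rho\|\Delta_i\rho).
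\end{equation}
Thus $I\ge2C$. In an eigenbasis of $\rho$,
\begin{equation}
I_i=\tfrac14\sum_{a,b}|(Z_i)_{ab}|^2(\lambda_a-\lambda_b)\ln(\lambda_a/\lambda_b),
\end{equation}
and $(\lambda_a-\lambda_b)\ln(\lambda_a/\lambda_b)\ge4(\sqrt{\lambda_a}-\sqrt{\lambda_b})^2$ gives $I\ge\cE$. Integrating $dS/ds=-dC/ds=I$ proves Eqs.~\eqref{eq:prodC} and \eqref{eq:prodE}, which extend to singular states by continuity.
\end{proof}

\subsection{The Threshold Bound}\label{app:thr}

The following lemma shows that a state carrying a well protected qubit has $\cE\gtrsim4$. It uses the freedom to choose a different logical axis for each basis state.

\begin{lemma}\label{lem:rows}
Let $O_1,O_2,O_3$ be Hermitian, with $\|\mathbf n\cdot\mathbf O\|\le1$ for every real unit vector $\mathbf n$. For a state $\rho$ of $Q$, put $A=\sqrt\rho$ and
\begin{equation}
\eta=\sum_k(1-\Tr\rho O_k^2),\quad\Gamma=\sum_{i,k}\|A[Z_i,O_k]\|_2^2 .
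\end{equation}
If $\eta\le1$, then $2\sqrt{1-\eta}\le\sqrt{\cE(\rho)}+\sqrt\Gamma$. The same holds if $\rho$ and the $O_k$ are block diagonal in an additional classical register.
\end{lemma}

\begin{proof}
Let $\ket x$ run over the $Z$ basis, including the classical register. Choose a unit vector $\mathbf n_x\in\mathbb R^3$ orthogonal to both the real and the imaginary part of $\bra xA\mathbf O\ket x\in\mathbb C^3$. With $O_x=\mathbf n_x\cdot\mathbf O$, the operator
\begin{equation}
\tilde A=\sum_x\ket x\bra xAO_x
\end{equation}
has zero diagonal. Writing $d(x,y)$ for Hamming distance,
\begin{equation}\label{eq:gap}
\sum_i\|[Z_i,\tilde A]\|_2^2=4\sum_{x,y}d(x,y)|\tilde A_{xy}|^2\ge4\|\tilde A\|_2^2 .
\end{equation}
The quadratic form $\mathbf n\mapsto\bra xA[|\mathbf n|^2-(\mathbf n\cdot\mathbf O)^2]A\ket x$ is nonnegative, so its value at $\mathbf n_x$ is at most its trace. Summing over $x$ gives $1-\|\tilde A\|_2^2\le\eta$. Finally,
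\begin{equation}
[Z_i,\tilde A]=\sum_x\ket x\bra x\big([Z_i,A]O_x+A[Z_i,O_x]\big).
\end{equation}
Summed over $i$, the squared norm of the first term is at most $\cE(\rho)$, since $\|O_x\|\le1$. That of the second is at most $\Gamma$, by Cauchy--Schwarz in each row. The triangle inequality and Eq.~\eqref{eq:gap} give the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(a)]
Use a completely mixed input, and let $\rho(s)$ be the state of $Q$ and the record at time $s$. Let $O_k(s)$ be the output Pauli operators, evolved backward to time $s$ in the Heisenberg picture. They satisfy the hypothesis of Lemma~\ref{lem:rows}.

Across each instantaneous operation, including the encoding, $\eta$ cannot increase, by the Kadison--Schwarz inequality. Between operations $\dot\rho=\cL\rho$ and $\dot O_k=-\cL O_k$, so
\begin{equation}
\frac{d}{ds}\Tr\rho O_k^2=\frac12\sum_i\Tr\rho(Z_iO_kZ_i-O_k)^2 ,
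\end{equation}
that is, $\dot\eta=-\Gamma/2$. At the input $\Tr\rho O_k^2\ge r_k^2$. Hence at all times
\begin{equation}
0\le\eta\le\sum_k(1-r_k^2)\le12\epsilon_L ,
\end{equation}
and $\int\Gamma\,ds\le24\epsilon_L$. The quantity $\cE(\rho)$ is the average of its values in the conditional states, so Eqs.~\eqref{eq:balance} and \eqref{eq:prodE} give $\int\cE\,ds\le m\kappa+N\ln2$. Apply Lemma~\ref{lem:rows} at each time and take the $L^2$ norm over the storage interval to obtain Eq.~\eqref{eq:thrbound}.
\end{proof}

\subsection{The Bound for Strict Protocols}\label{app:strict}

We show that a state with little coherence $C$ cannot survive a reset with very high probability. The first step is a log-Harnack inequality for dephasing. It is modeled on classical results \cite{BGL,MOS}, and related inequalities are known for quantum semigroups with a unique fixed state \cite{BDR}. Dephasing has many fixed states, and we need the sharp constant.

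Two published theorems are used. Lieb's triple matrix inequality \cite{Lieb} states that for $\sigma,\rho,\rho'>0$,
\begin{equation}\label{eq:lieb}
\Tr e^{\ln\sigma-\ln\rho+\ln\rho'}\le\Tr\sigma\,\mathcal T_\rho(\rho'),
\end{equation}
where $\mathcal T_\rho(X)=\int_0^\infty(\rho+y)^{-1}X(\rho+y)^{-1}dy$ is the derivative of the logarithm at $\rho$. Stahl's theorem \cite{Stahl} states that for Hermitian $H_0,H_1$ there is a positive measure $\nu$ of compact support with $\Tr e^{H_0+yH_1}=\int e^{ya}d\nu(a)$. It is usually stated for $H_1\le0$, and the general case follows by subtracting a multiple of the identity.

\begin{lemma}\label{lem:harnack}
For every state $\rho$ and $s>0$,
\begin{equation}
D(\Delta\rho\|\cP_s\rho)\le\frac{C(\rho)}{e^{2s}-1}.
\end{equation}
\end{lemma}

\begin{proof}
By lower semicontinuity we may assume $\rho>0$. For $0\le v<s$, put $\rho_v=\cP_v\rho$ and $\lambda=1/(e^{2(s-v)}-1)$, so that $\dot\lambda=2\lambda(1+\lambda)$. Define the continuous function
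\begin{equation}
\mathcal F(v)=\min_{\sigma:\,\Delta\sigma=\Delta\rho}\,[D(\sigma\|\rho_v)+\lambda C(\sigma)].
\end{equation}
We claim that $\mathcal F$ does not increase.

A minimizer $\sigma$ is positive definite, since the entropy has infinite slope at a singular state in the direction of $\Delta\rho>0$. Stationarity shows that $(1+\lambda)\ln\sigma-\ln\rho_v$ is orthogonal to the kernel of $\Delta$, so it commutes with every $Z_i$. Fix $i$ and write $\ln\sigma=H_0+H_1$, where $H_0$ commutes and $H_1$ anticommutes with $Z_i$. Then
\begin{equation}
\ln(Z_i\rho_vZ_i)-\ln\rho_v=-2(1+\lambda)H_1 .
\end{equation}
The function $\Theta(y)=\Tr e^{H_0+yH_1}$ is even, with $\Theta(1)=1$ and $\Theta'(1)=I_i(\sigma)$. By Stahl's theorem it equals $\int\cosh(ya)d\nu(a)$, which is convex in $y^2$. Together with Eq.~\eqref{eq:lieb}, this gives
\begin{align}
\Tr\sigma\,\mathcal T_{\rho_v}(Z_i\rho_vZ_i)&\ge\Theta(1+2\lambda)\nonumber\\
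&\ge1+2\lambda(1+\lambda)I_i(\sigma).
\end{align}
The upper right derivative of $\mathcal F$ is at most the derivative at fixed $\sigma$. Using $\mathcal T_{\rho_v}(\rho_v)=1$, the latter is
\begin{align}
&\dot\lambda C(\sigma)-\tfrac12\sum_i[\Tr\sigma\,\mathcal T_{\rho_v}(Z_i\rho_vZ_i)-1]\nonumber\\
&\qquad\le\lambda(1+\lambda)[2C(\sigma)-I(\sigma)]\le0,
\end{align}
by Lemma~\ref{lem:production}. This proves the claim.

Choosing $\sigma=\rho$ gives $\mathcal F(0)\le C(\rho)/(e^{2s}-1)$. As $v\to s$ we have $\lambda\to\infty$, so the minimizers satisfy $C(\sigma)\to0$ and converge to $\Delta\rho$. Therefore $D(\Delta\rho\|\rho_s)\le\mathcal F(0)$.
\end{proof}

The second step bounds the logarithm of the failure operator on fully dephased states. It borrows the analytic continuation argument used in population recovery \cite{DOS,PSW}.

\begin{lemma}\label{lem:threelines}
Let $\mathcal D$ be any channel from $Q$ to a qubit, and let $\Phi$ project onto a Bell state of that qubit and a reference qubit $R$. Put $G=1-(\mathrm{id}\otimes\mathcal D^\dagger)(\Phi)$ and $G_s=\cP_sG$, where $0<s\le\frac12\ln2$. Then every state $\omega=\Delta\omega$ of $RQ$ obeys
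\begin{equation}
-\Tr\omega\ln G_s\le\ln4+1/s .
\end{equation}
\end{lemma}

\begin{proof}
Fully dephased states are separable, so $\Delta G\ge1/2$. Since $G_s$ dominates a positive multiple of $\Delta G$, we have $0<G_s\le1$. It suffices to treat $\omega=\ket v\bra v$ with $\ket v=\ket r_R\ket x_Q$, where $\ket x$ is a $Z$ basis state.

Let $\Pi_\varepsilon$ project onto the eigenvalues of $G_s$ not exceeding $\varepsilon$. We show that
\begin{equation}\label{eq:tail}
\bra v\Pi_\varepsilon\ket v\le(4\varepsilon)^s\qquad(\varepsilon\le1/4).
\end{equation}
Assume that the left side is nonzero, and let $\ket\psi$ be $\Pi_\varepsilon\ket v$ normalized. The vector $\ket a=\langle x|\psi\rangle$ of $R$ satisfies $\langle a|a\rangle\ge\bra v\Pi_\varepsilon\ket v$. Let $\sigma_a$ be the traceless reflection of $R$ that fixes $\ket a$, and define
\begin{equation}
\chi(\zeta)=\sum_y\zeta^{d(x,y)}\bra\psi\big(\sigma_a\otimes\ket y\bra y\big)\ket\psi .
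\end{equation}
This polynomial has $\chi(0)=\langle a|a\rangle$ and $|\chi|\le1$ on the unit disk.

Realize $\cP_s$ on each qubit by the isometry $\ket j\mapsto\ket j\ket{E_j}$ with $\langle E_0|E_1\rangle=e^{-s}$, and dilate $\mathcal D$ as well. Since $\bra\psi G_s\ket\psi\le\varepsilon$, the final pure state is within $2\sqrt\varepsilon$ in trace norm of a product of the Bell state with a state of the environments. Thus $\sigma_a$ times any contraction on the environment has an expectation of modulus at most $2\sqrt\varepsilon$. For the contraction
\begin{equation}
\bigotimes_i\big[\alpha+(1-\alpha)\ket{E_{x_i}}\bra{E_{x_i}}\big],\qquad|\alpha|\le1,
\end{equation}
this expectation is $\chi(1-q+q\alpha)$, where $q=1-e^{-2s}\le1/2$. Hence $|\chi|\le2\sqrt\varepsilon$ on the disk with center $1-q$ and radius $q$.

The map $\zeta\mapsto1/(1-\zeta)$ takes the boundaries of the two disks to the vertical lines with real parts $1/2$ and $1/(2q)$, and takes $0$ to $1$. Hadamard's three lines theorem gives $\chi(0)\le(2\sqrt\varepsilon)^{q/(1-q)}$. Since $q/(1-q)=e^{2s}-1\ge2s$, Eq.~\eqref{eq:tail} follows. Finally,
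\begin{equation}
-\bra v\ln G_s\ket v=\int_0^1\bra v\Pi_\varepsilon\ket v\frac{d\varepsilon}{\varepsilon}\le\ln4+\frac1s .
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}(a)]
Let the input be maximally entangled with $R$. Fix a reset and the record preceding it, and let $\rho$ be the conditional state of $RQ$ at its start. The rest of the protocol is $\cP_t$ followed by some channel $\mathcal D$. For $0<s<t$, the conditional entanglement infidelity is $\varepsilon=\Tr[(\cP_{t-s}\rho)G_s]$. The Golden--Thompson inequality and the Gibbs variational principle give
\begin{equation}
\ln\varepsilon\ge\Tr[(\Delta\rho)\ln G_s]-D(\Delta\rho\|\cP_{t-s}\rho).
\end{equation}
By Lemmas~\ref{lem:harnack} and \ref{lem:threelines},
\begin{equation}\label{eq:oneslot}
\ln\frac1{4\varepsilon}\le\frac1s+\frac{C(\rho)}{2(t-s)} .
\end{equation}
Now average over records and over the $m$ resets. The mean of $\varepsilon$ is $3\epsilon_L/2$, so by convexity the left side averages to at least $\ln[1/(6\epsilon_L)]$. By Eqs.~\eqref{eq:balance} and \eqref{eq:prodC}, the mean $\bar C$ of $C(\rho)$ is at most $B/(1-e^{-2t})$. The infimum over $s$ of the averaged right side is $(1+\sqrt{\bar C/2})^2/t$, which proves Eq.~\eqref{eq:strictlower}.
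\end{proof}

\section{The Storage Protocol}\label{app:protocol}

This appendix proves Proposition~\ref{prop:protocol}. Every ancilla stays in a $Z$ basis state and is unaffected by dephasing. We use reversible classical gates on ancillas, controlled-$Z$ gates from ancillas to data, and a three qubit gate that flips an ancilla when $X_iX_{i+1}=-1$. On $Z^e\ket{\psi_L}$ the last gate adds $e_i\oplus e_{i+1}$ to the ancilla and leaves the data unchanged. The protocol is therefore a classical stochastic process for $e$ and the ancillas, all initially zero.

\subsection{Operations in a Round}

\emph{Capture.} Extract all $n-1$ parities $(f+1)^2$ times into blank scratch qubits. Find the most frequent syndrome, and add modulo two the lighter of its two error patterns to an $n$ bit register. Ties are broken by a fixed rule. Uncompute this classical calculation, and then repeat the extractions on the same scratch qubits. If no flip occurred, the scratch is blank again.

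Suppose that at most $f$ flips occur and that $M(e)>0$ throughout. At least $f^2+f+1$ of the first $(f+1)^2$ extractions are undisturbed, and they fall into at most $f+1$ stretches of constant $e$. The most frequent syndrome thus appears more than $f$ times, and so appears in an undisturbed extraction. The captured pattern is then the true value of $e$ at some instant.

\emph{Push and pop.} The stack holds an integer $U\ge0$. For positive integer weights $F$ on an ordered alphabet, let $K_F=\sum_aF(a)$ and $F_<(a)=\sum_{a'<a}F(a')$. The map \cite{Duda}
\begin{equation}\label{eq:push}
(a,U)\mapsto K_F\Big\lfloor\frac U{F(a)}\Big\rfloor+F_<(a)+[U\bmod F(a)]
\end{equation}
is a bijection onto the nonnegative integers. We call it a push and its inverse a pop. A push leaves the symbol register blank, and its result is less than $K_FU/F(a)+K_F$.

We use three sets of weights. For error patterns, scale $F$ to have minimum $2^w$ and round it up to integers. This changes $J$ by at most $2^{-w}\poly$ and at most doubles $\pi$. For the $L$ bits of the pattern register and scratch together, give the zero string weight $W(0)=2^{w+L}$ and all other strings weight one. Then $K_W/W(0)\le1+2^{-w}$. For the bit $\nu$ left by a reset, take $V(\nu)=\lfloor2^w\Pr(\nu)\rfloor+1$. Then
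\begin{equation}\label{eq:V}
\E\ln\frac{K_V}{2V(\nu)}\le-\kappa+2^{1-w}.
\end{equation}

Since $F$ depends only on Hamming weight, $F_<$ in lexicographic order is a polynomial length sum of weights times binomial coefficients. It can be inverted by binary search. All pushes and pops are thus computable in polynomial time. By Bennett's method \cite{Bennett} they have reversible circuits of polynomial size, which return their workspace to zero and are correct whenever the integers fit in the stack.

The gate phase has a fixed duration and five stages:
\begin{enumerate}
\item Capture a pattern $a$ and apply $Z^a$.
\item Push $a$ with weights $F$. Keeping $\lfloor U/K_F\rfloor$ fixed, shift $U\bmod K_F$ cyclically by a uniform random amount chosen by the controller. Pop a pattern $b$.
\item Apply $Z^b$ and capture again into the register holding $b$, using separate scratch. If the phase has had no flips and $M(b)>0$, this erases $b$.
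\item Push the pattern register and all scratch with weights $W$. They are now blank in every case.
\item In every $\ell$th round, push the bit left by the previous reset with weights $V$. Move the lowest bit of $U$ into the vacated qubit, so that $U\mapsto\lfloor U/2\rfloor$, and begin resetting that qubit.
\end{enumerate}
The shift makes $b$ independent of the past and of the noise, with distribution $F/K_F$. Stage 2 takes the stack from $U$ to a value below $[U/F(a)+1]F(b)$.

\subsection{Bounding the Logical Error}

We first let the stack be unbounded. Say that a round fails if more than $f$ data flips occur in its gate phase, or if its $b$ and $z$ lie in the event defining $\pi$. Let $\lambda$ be the mean number of data flips in a gate phase. For $\lambda\le1/e$, a round fails with probability at most $e^{-f}+2\pi$.

As long as no round fails, the pattern at the end of each round differs from $b\oplus z$ in at most $f$ places. Indeed, if this holds for one round, then $M(e)\ge M(b\oplus z)-4f>0$ during the first capture of the next. That capture returns the true pattern at some instant, and applying $Z^a$ and the new $Z^b$ leaves the new $b$ plus the later flips. The first round starts from $e=0$, and we may assume $n>4f$, since otherwise $\pi=1$. It follows by induction that the final decoding succeeds.

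It remains to bound the stack. Let $Y_j=U/F(e)$ at the start of round $j$, so that $Y_1=0$. Until a round fails, the bounds on the five stages give
\begin{equation}\label{eq:recursion}
Y_{j+1}\le e^{X_j}Y_j+e^{\Lambda},
\end{equation}
where
\begin{equation}
X_j=\ln\frac{F(b_j)}{F(b_j\oplus z_j)}+2^{-w}+R_j+\Lambda\mathbf 1_j .
\end{equation}
Here $R_j=\ln[K_V/(2V(\nu_j))]$ in rounds with stage 5, and $R_j=0$ otherwise. The first bit pushed in stage 5 is zero, and treating it as a random reset outcome only increases the bound. The indicator $\mathbf 1_j$ equals one if a data flip occurs in the gate phase. Without such a flip, $a=e$, stage 4 pushes zero, and the round ends with the pattern $b_j\oplus z_j$. With one, the multiplier grows by at most $K_W(\max F/\min F)^2$. We choose $\Lambda=\poly$ large enough that $e^\Lambda$ covers this factor and all additive terms. This choice does not depend on the length of the stack.

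The $X_j$ are independent, and $|X_j|\le\Lambda'$ for some polynomial $\Lambda'\ge\max(\Lambda,1)$. Suppose that $\lambda\Lambda$ is at most half the margin in Eq.~\eqref{eq:budget}. Any $r$ consecutive rounds include stage 5 at least $r/\ell-1$ times. By Eqs.~\eqref{eq:budget} and \eqref{eq:V}, the sum $\Sigma$ of their $X_j$ therefore has mean at most $\kappa-r\gamma$, for some $\gamma=1/\poly\le1$. Hoeffding's lemma with $\theta=\gamma/\Lambda'^2$ gives
\begin{equation}
\E e^{\theta\Sigma}\le e^{\theta\kappa-r\theta\gamma/2}.
\end{equation}
Iterating Eq.~\eqref{eq:recursion} bounds $Y_j$ by
\begin{equation}
\bar Y_j=e^\Lambda\sum_{r=0}^{j-2}e^{X_{j-1}+\dots+X_{j-r}} .
\end{equation}
Since $\theta\le1$, the function $y\mapsto y^\theta$ is subadditive, and
\begin{equation}
\E\bar Y_j^\theta\le\frac{e^{\theta(\Lambda+\kappa)}}{1-e^{-\theta\gamma/2}}=\poly
\end{equation}
uniformly in $j$. By Markov's inequality there is an $L'=\poly$ with $\Pr[\bar Y_j>e^{L'}]\le e^{-f}$. All integers appearing in round $j$ are at most $e^{\poly}(Y_j+1)$. A stack of polynomial length therefore adds at most $e^{-f}$ to the failure probability per round.

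This fixes the number of qubits and gates. We finally take $t_g/T_2$ to be an inverse polynomial small enough to meet both conditions on $\lambda$. The union bound over rounds completes the proof. \qed

\end{document}
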